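\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SP}{\#\mathrm{P}_1}
\newcommand{\crn}{\mathrm{cr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\title[Counting higher-dimensional partitions in fixed dimension]{The complexity of counting higher-dimensional partitions in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

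\begin{document}

\begin{abstract}
Plane partitions can be counted by determinants, also when their boxes are coloured periodically by diagonals or when they are confined to a union of a few boxes. We prove that in higher dimensions both problems are as hard as any counting problem with unary input. For a fixed periodic colouring, counting solid partitions by the number of boxes of each colour is $\SP$-complete. This follows from a universality theorem, which expresses three-dimensional spin models, including the Ising model in a field, through coloured solid partitions. With no colours or weights, counting $6$-dimensional partitions inside a union of a bounded number of boxes is $\SP$-complete. This gives a conditional negative answer, in high enough dimension, to a question of Amanov and Yeliussizov on determinantal formulas for higher-dimensional Grothendieck polynomials and last passage percolation.
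\end{abstract}

\maketitle

\section{Introduction}

MacMahon \cite{mac} counted \emph{plane partitions} in two ways, by volume and inside a box, and obtained a product formula each time. Neither formula has a known analogue for $d$-dimensional partitions with $d\ge3$. The generating function he proposed is wrong at $q^6$ \cite{abmm}. Amanov and Yeliussizov \cite{ay} showed that it counts partitions by another statistic, the corner-hook volume. They also introduced $d$-dimensional Grothendieck polynomials and asked whether these have determinantal formulas, with boxed partitions and last passage percolation as the intended applications \cite[Sec.~8.3]{ay}.

There has been progress around the problem. The number $p_d(n)$ of $d$-dimensional partitions of $n$ has a logarithmic growth constant \cite{kal}, and Nekrasov's weighted count of solid partitions has a closed form \cite{kr}. But the best exact algorithm we know of for $p_3(n)$ takes $\exp(O(\sqrt n))$ operations \cite{bal}, and it has not been clear whether the lack of formulas reflects a lack of tools or a real obstruction.

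We exhibit an obstruction. Following Wilf \cite{wilf} (see also \cite{pak}), we ask that a formula be computable in time polynomial in its integer parameters. Explicit products, and determinants and Pfaffians of polynomial size, all pass this test. The matching notion of hardness is completeness for Valiant's class $\SP$ \cite{val}. If an $\SP$-complete function passes the test, then so does every counting problem with unary input, and $\mathrm{E}=\mathrm{NE}$ \cite{book}.

The results are as follows.

\subsection{Coloured solid partitions}
Give the box $(i,j,k,\ell)$ of a solid partition the colour $(i-\ell,\,j-\ell,\,k-\ell)$ modulo $M$. Colourings of this kind arise from orbifolds and crystal melting. See \cite{you,dos} for plane partitions and \cite{fra} for solid partitions.

\begin{theorem}[cf. Theorem~\ref{colhard} and Proposition~\ref{plane}]\label{A}
There is $M$ such that counting solid partitions with a given number of boxes of each colour is $\SP$-complete. The same holds in every dimension $d\ge3$. For plane partitions the problem is solvable in polynomial time for every fixed $M$.
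\end{theorem}

\subsection{Universality}
Theorem~\ref{A} comes from an exact identity that needs no complexity assumption.

\begin{theorem}[cf. Theorem~\ref{univ}]
Consider any spin model with finitely many states on a tetrahedral piece of the face-centred cubic lattice, with an arbitrary interaction on the upward tetrahedra. Its partition function is an explicit linear combination of polynomially many numbers of coloured solid partitions. The modulus $M$ depends only on the number of states.
\end{theorem}

A formula for coloured solid partitions would therefore solve the three-dimensional Ising model in a magnetic field.

\subsection{Unions of boxes}
The next result involves no colours and no weights.

\begin{theorem}[cf. Theorem~\ref{shape} and Proposition~\ref{plane}]\label{B}
There is $C$ such that counting $6$-dimensional partitions whose diagrams lie in a given union of $C$ boxes at the origin is $\SP$-complete. For plane partitions the problem is solvable in polynomial time for every fixed $C$.
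\end{theorem}

\subsection{Grothendieck polynomials and last passage percolation}
Theorem~\ref{B} bears on all three parts of the question in \cite{ay}.

\begin{theorem}[cf. Corollaries~\ref{groth} and \ref{lpp}]
The following are $\SP$-hard to compute:
\begin{itemize}
\item[(i)] the $7$-dimensional Grothendieck polynomial $g_\rho(1,1)$, for $\rho$ with boundedly many top corners;
\item[(ii)] the joint law of boundedly many entries of a uniformly random boxed $6$-dimensional partition;
\item[(iii)] the joint law of boundedly many last passage times in $\Z^6$ with i.i.d.\ geometric weights.
\end{itemize}
\end{theorem}

Counting order ideals of arbitrary posets is $\#\mathrm P$-complete \cite{pb}, and plane partitions with prescribed marginals are hard to count \cite{imw}. In those problems the input is long enough to describe a graph. Here the dimension is fixed and the input is a bounded list of integers. We are not aware of an earlier hardness result of this kind for $d$-dimensional partitions with $d$ fixed.

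We do \emph{not} prove that $p_d(n)$ itself, or the number of partitions in a single box, is hard. See Sec.~\ref{final}.

\section{Preliminary definitions}

\subsection{Partitions and colours}
Put $D=d+1$ and $\N=\{0,1,\ldots\}$. We write $\e_1,\ldots,\e_D$ for the unit vectors, $\mathbf 1$ for their sum, and $[D]=\{1,\ldots,D\}$. The set $\Z^D$ is ordered coordinatewise, and $|x|=x_1+\cdots+x_D$ is the \emph{rank} of $x$. The set of order ideals of a poset $P$ is denoted by $J(P)$.

We identify a \emph{$d$-dimensional partition} with its diagram, a finite ideal of $\N^D$. Thus $(\mathbf i,h)\in\pi$ if and only if $h<\pi_{\mathbf i}$. The maximal elements of a partition $\rho$ are its \emph{top corners}, and $\crn(\rho)$ is their number, so that $\rho$ is a union of $\crn(\rho)$ boxes. Let
$$
L_k:=\{x\in\N^D:|x|=k\},\qquad \Delta_k:=L_0\cup\cdots\cup L_{k-1}.
$$

The \emph{colour} of $x$ is its class in $\Z^D/(M\Z^D+\Z\mathbf 1)$. The \emph{content} of a partition is the vector $\mathbf k$ that counts its boxes of each colour. Let $p_{d,M}(\mathbf k)$ be the number of $d$-dimensional partitions with content $\mathbf k$.

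\subsection{Unary counting}
A function $f:\N\to\N$ is in $\SP$ if $f(m)$ is the number of accepting runs of a nondeterministic polynomial-time machine on the input $1^m$. A fixed number of unary arguments is encoded as one by a polynomial pairing function. A problem is \emph{$\SP$-hard} if every $f\in\SP$ can be computed in polynomial time with an oracle for it. It is \emph{$\SP$-complete} if it also lies in $\SP$. Complete functions exist \cite{val}, \cite[Lemma~3.8]{bvgs}.

All integer inputs below are unary. We use \emph{interpolation} freely: a polynomial in a fixed number of variables, of polynomially bounded degree, can be recovered in polynomial time from its values at small positive integers.

\subsection{Tilings}
A \emph{tile system} is a finite set $\Sigma$ with two binary relations $R_1,R_2$. A \emph{tiling} of $T_n:=\{(i,j)\in\N^2:i+j\le n\}$ is a map $\sigma:T_n\to\Sigma$ such that
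$$
(\sigma(i,j),\sigma(i+1,j))\in R_1,\qquad(\sigma(i,j),\sigma(i,j+1))\in R_2\qquad\text{for } i+j<n.
$$
Let $\tau_n(\mathbf y):=\sum_\sigma\prod_{w\in T_n}y_{\sigma(w)}$, where the sum is over tilings.

The next lemma is the standard simulation of machines by Wang tiles \cite{veb}. A version for rectangles is \cite[Lemma~7]{toth}.

\begin{lemma}\label{tile}
There is a tile system such that $\tau_n\ne0$ for all $n$, and computing the polynomial $\tau_n$ from $n$ is $\SP$-hard.
\end{lemma}

\begin{proof}
Let $f$ be $\SP$-complete. Compute it by a one-tape machine with cells $0,1,\ldots$ and blank symbol $\sqcup$. We may assume the following. The machine starts in state $s_0$ on the blank cell $0$, with the input in cells $1,\ldots,m$. It moves at every step and never leaves the tape. It halts within $\nu(m)\ge m$ steps, where $\nu$ is a polynomial. It accepts by halting on cell $0$ in state $s_+$.

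Tiles are quadruples (west, south, east, north), and $R_1,R_2$ require adjacent sides to match. For tape symbols $a$ and states $s$, take these tiles:
\begin{itemize}
\item the \emph{seed} $(\#,\#,\mathsf i,(s_0,\sqcup))$, the \emph{input tile} $(\mathsf i,\#,\mathsf i,1)$, and the tiles $(\mathsf i,\#,\mathsf o,\sqcup)$ and $(\mathsf o,\#,\mathsf o,\sqcup)$;
\item $(<,a,<,a)$ and $(>,a,>,a)$;
\item for each transition $(s,a)\to(s',a')$, the tile $(<,(s,a),\overrightarrow{s'},a')$ if it moves right, and $(\overleftarrow{s'},(s,a),>,a')$ if it moves left;
\item $(\overrightarrow s,a,>,(s,a))$ and $(<,a,\overleftarrow s,(s,a))$;
\item $(<,(s_+,a),>,(s_+,a))$.
\end{itemize}
A constant tiling by $(<,a,<,a)$ shows that $\tau_n\neq0$.

Let $n=2\nu(m)+2$, and consider tilings with one seed and $m$ input tiles. No east or north side is $\#$. So the seed is at the origin, and the bottom row spells the initial configuration. If the south sides of a later row show exactly one head, then the tile at the head determines the whole row, and the north sides show the next configuration. The head stays inside $T_n$ until the machine halts. A rejecting run cannot be continued, and an accepting run is continued in exactly one way. Hence there are $f(m)$ such tilings, and this number is a sum of coefficients of $\tau_n$.
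\end{proof}

\subsection{Plane partitions, $d=2$}
We record the classical side of Theorems~\ref{A} and \ref{B}.

\begin{proposition}\label{plane}
Fix $M$ and $C$. The numbers $p_{2,M}(\mathbf k)$, and the numbers $|J(\rho)|$ for plane partitions $\rho$ with $\crn(\rho)\le C$, are computable in polynomial time.
\end{proposition}

\begin{proof}
Weight the box $(i,j,k)\in\{0,\ldots,n-1\}^3$ by $t_{i-k,j-k}$. Shift the boundary path of the $k$-th horizontal layer by $(-k,-k)$. This gives a bijection between plane partitions in the cube and families of $n$ nonintersecting paths with fixed endpoints. Weight each horizontal step by the product of the $t$'s below it, down to height $-n$. The two weights agree up to a fixed monomial, so the generating polynomial is an $n\times n$ determinant \cite{gv}. By interpolation we can track any bounded number of statistics that count boxes on a set of diagonals.

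This gives $p_{2,M}$. For $|J(\rho)|$, note that $\N^3\setminus\rho$ has boundedly many minimal elements $x$. Moreover, $x\notin\pi$ if and only if $\pi$ has at most $\min_ix_i$ boxes on the diagonal through $x$.
\end{proof}

\section{Two consecutive levels}

Throughout this section $D\ge4$.

\subsection{Isolating two levels}
Let $n_j(I)$ be the number of boxes of $I$ whose rank is congruent to $j$ modulo $D$.

\begin{lemma}\label{two}
Let $r\ge2$, and let $I$ be a finite ideal of $\N^D$. Then $\Delta_r\subseteq I\subseteq\Delta_{r+2}$ if and only if $n_j(I)=n_j(\Delta_r)$ for all $j\not\equiv r,r+1\pmod D$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse, put $\ell_k=|L_k|$ and $\alpha_k=|I\cap L_k|/\ell_k$, with $\ell_{-1}=0$. Consider the walk from $0$ that steps from $x\in L_k$ to $x+\e_i$ with probability $(x_i+1)/(k+D)$. It is uniformly distributed on every level, and once it leaves $I$ it never returns. Hence $\alpha_0\ge\alpha_1\ge\cdots$.

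The ratios $\ell_k/\ell_{k-1}=(k+D-1)/k$ decrease strictly. Choose $\theta>0$ so that $\ell_k-\theta\ell_{k-1}$ is positive for $k<r$ and negative for $k\ge r$. Summing over $k\ge0$ with $k\equiv r-1\pmod D$, we get
$$
n_{r-1}(I)-\theta\,n_{r-2}(I)\ \le\ \sum_k\alpha_k(\ell_k-\theta\ell_{k-1})\ \le\ \sum_{k<r}(\ell_k-\theta\ell_{k-1}).
$$
The right side equals $n_{r-1}(\Delta_r)-\theta\,n_{r-2}(\Delta_r)$. Since $D\ge4$, the hypothesis applies to $j=r-2$ and $j=r-1$, so equality holds throughout. This forces $\alpha_{r-1}=1$, that is, $\Delta_r\subseteq I$. The hypothesis for $j=r+2$ then gives $I\cap L_{r+2}=\varnothing$.
\end{proof}

\begin{remark}
The monotonicity of $\alpha_k$ is the classical normalized matching property. The idea of confining a partition near a simplex by extremal linear statistics appears in discrete tomography; see \cite{imw}.
\end{remark}

\subsection{Drawing graphs in two levels}
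For an integer $N$, define two \emph{blocks}
\begin{align*}
\cA&:=\{u\in\{0,\ldots,N-1\}^D:\ |u|\in\{2N-2,\,2N-1\}\},\\
\cB&:=\{u\in\{0,\ldots,N-1\}^D:\ |u|\in\{N-2,\,N-1\}\}.
\end{align*}
Each has a lower and an upper level. We view each as a graph whose edges are the cover relations. A \emph{link of type $i$} is a pair $(u,u')\in\cA\times\cB$ with $u+\e_i=u'+N\e_i$. In a link, $u$ is on the lower level with $u_i=N-1$, and $u'$ is on the upper level with $u'_i=0$.

\begin{lemma}\label{draw}
Let $H$ be a finite bipartite multigraph with parts $V_\cA$ and $V_\cB$, in which every edge has a type in $[D]$. For all large $N$ there are nonempty connected sets $K_v\subseteq\cA$ $(v\in V_\cA)$ and $K_v\subseteq\cB$ $(v\in V_\cB)$ such that:
\begin{itemize}
\item[(a)] two sets in the same block are disjoint, and no edge joins them;
\item[(b)] for $v\in V_\cA$, $v'\in V_\cB$ and $i\in[D]$, the number of links of type $i$ between $K_v$ and $K_{v'}$ equals the number of edges of type $i$ between $v$ and $v'$.
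\end{itemize}
\end{lemma}

\begin{proof}
Consider the polytopes $\mathsf A$ and $\mathsf B$ cut from $[0,1]^D$ by $|u|=2$ and $|u|=1$. Both have dimension $D-1\ge3$. For each edge $e$ of type $i$, choose a point $b_e$ in the relative interior of the facet $u_i=0$ of $\mathsf B$, with all the $b_e$ distinct. Then $a_e=b_e+\e_i$ lies on the facet $u_i=1$ of $\mathsf A$. For each vertex $v$, choose a generic interior point of its polytope. Join it by segments to the points $a_e$ (if $v\in V_\cA$) or $b_e$ (if $v\in V_\cB$) of the edges at $v$. Since the dimension is at least three, the resulting stars in each polytope are pairwise disjoint.

We now discretize. Call a point of a block \emph{inner} if it is on the lower level and all its coordinates lie in $[1,N-2]$. Every point of $N\mathsf A$ or $N\mathsf B$ is within distance $O(1)$ of an inner point. Two inner points $u,\tilde u$ of a block are joined by steps
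$$
u\to u+\e_i\to u+\e_i-\e_j,\qquad\text{where } u_i<\tilde u_i,\ u_j>\tilde u_j.
$$
All coordinates along this path stay between those of $u$ and $\tilde u$, so the path meets no link. Thus each dilated star is approximated to within $O(1)$ by a connected set that meets no link.

It remains to attach the links. For an edge $e$ of type $i$, choose $u'$ on the upper level of $\cB$ with $u'_i=0$, within $O(1)$ of $Nb_e$. For large $N$ its other coordinates lie in $[3,N-4]$. Put $u=u'+(N-1)\e_i$ and fix $j\ne i$. The paths
$$
u,\quad u+\e_j,\quad u+\e_j-\e_i\qquad\text{and}\qquad u',\quad u'-\e_j,\quad u'-\e_j+\e_i,\quad u'-2\e_j+\e_i
$$
lie in $\cA$ and $\cB$ respectively. They end at inner points, and the only link they meet is $(u,u')$. Join them to the sets of the two ends of $e$ by paths of the above kind and of length $O(1)$. This gives (b). Each $K_v$ stays within $O(1)$ of its dilated star, which gives (a) for large $N$.
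\end{proof}

\section{Coloured partitions}

\subsection{Spin models}
Let $\Sigma$ be a finite set and let $W:\Sigma^D\to\mathbb C$. Define
$$
Z_n(W;\mathbf y):=\sum_{\sigma:L_{n+1}\to\Sigma}\ \prod_{w\in L_{n+1}}y_{\sigma(w)}\prod_{z\in L_n}W\bigl(\sigma(z+\e_1),\ldots,\sigma(z+\e_D)\bigr).
$$

\begin{example}
Let $d=3$ and $\Sigma=\{\pm1\}$. Then $L_{n+1}$ is a tetrahedral piece of the face-centred cubic lattice. Each nearest-neighbour pair lies in exactly one tetrahedron $\{z+\e_i\}_i$. So $W=\exp(\beta\sum_{i<j}s_is_j)$ gives the Ising model on this lattice, with the field encoded by $\mathbf y$. After the last coordinate is dropped, $W=\exp(\beta s_4(s_1+s_2+s_3))$ gives the Ising model on the simple cubic lattice.
\end{example}

\begin{theorem}[Universality]\label{univ}
For every $d\ge3$ and every finite $\Sigma$ there is $M$ such that, for all $n\ge0$ and all $W$,
$$
Z_n(W;\mathbf y)=\sum_{\mathbf k\in\mathcal K_n}p_{d,M}(\mathbf k)\,\mathsf m_{n,\mathbf k}.
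$$
Here $\mathcal K_n$ is a set of contents with entries $O((n+1)^D)$. Each $\mathsf m_{n,\mathbf k}$ is, up to sign, a monomial in the $y_t$ and the $W(\mathbf t)-1$. The set, the signs and the exponents do not depend on $W$, and are computable in time polynomial in $n$.
\end{theorem}

\begin{proof}
\emph{The graph.} A \emph{gate} is a subset $\gamma\subseteq[D]\times\Sigma$ of one of two kinds, with a weight $\omega_\gamma$:
\begin{align*}
\gamma&=\{(i,t),(i,t')\},\ \ t\ne t', & \omega_\gamma&=-1;\\
\gamma&=\{(1,t_1),\ldots,(D,t_D)\}, & \omega_\gamma&=W(t_1,\ldots,t_D)-1.
\end{align*}
Let $V_\cA$ be the set of gates and let $V_\cB=\Sigma$. Join $\gamma$ to $t$ by an edge of type $i$ whenever $(i,t)\in\gamma$. Fix $N$ and sets $K_\gamma,K_t$ as in Lemma~\ref{draw}, and put
$$
M=DN,\qquad r=N(n+2)-2,\qquad Q=L_r\cup L_{r+1}.
$$

\emph{What the content determines.} If $x$ and $x'$ have the same colour, then $x-x'\equiv k\mathbf 1\pmod M$ for some $k$. Hence $|x|-|x'|\equiv kD\pmod{DN}$, and the colour determines the rank modulo $D$. By Lemma~\ref{two}, the condition
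\begin{equation}\label{sand}
\Delta_r\subseteq I\subseteq\Delta_{r+2}
\end{equation}
is a system of linear equations on the content of $I$.

If in addition $x,x'\in Q$, then $|x|=|x'|$. So $N$ divides $k$, and $x\equiv x'\pmod N$. Write each $x\in Q$ as $Nz+u$ with \emph{residue} $u\in\{0,\ldots,N-1\}^D$. On $Q$ the colour determines the residue, and the residue determines the level. Under \eqref{sand}, the number $a_u$ of points of $Q\setminus I$ with residue $u$ is therefore an affine function of the content.

\emph{The geometry of $Q$.} The points of $Q$ with residue in $\cA$ form the translates $Nz+\cA$, $z\in L_n$. Those with residue in $\cB$ form the translates $Nw+\cB$, $w\in L_{n+1}$. A cover relation between two such points either lies inside one translate, or is a link of type $i$ from $Nz+\cA$ up to $N(z+\e_i)+\cB$.

\emph{The equations.} Besides \eqref{sand}, impose the following linear equations on the $a_u$.
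\begin{itemize}
\item[(1)] Among the points whose residue lies in no $K_v$, all those in $L_r$ belong to $I$, and none of those in $L_{r+1}$ does.
\item[(2)] For each $v$, the number $a_u$ takes one value $a_v$ for all $u\in K_v$.
\item[(3)] $\sum_{t\in\Sigma}a_t=|L_{n+1}|$.
\end{itemize}
By (1), the unused points put no constraint on the others. Let $u<u'$ be an edge of $K_v$. In every translate, if $u$ is missing from $I$ then so is $u'$. The equation $a_u=a_{u'}$ forces the converse as well. Since $K_v$ is connected, each translate of $K_v$ is entirely present or entirely missing.

Put $\xi_{w,t}=1$ if $Nw+K_t$ is missing, and $\xi_{w,t}=0$ otherwise. By Lemma~\ref{draw}, the only remaining constraint is that $Nz+K_\gamma$ may be missing only if $\xi_{z+\e_i,t}=1$ for all $(i,t)\in\gamma$.

\emph{The weights.} Weight $I$ by $\prod_ty_t^{a_t}\prod_\gamma\omega_\gamma^{a_\gamma}$, and sum over the states of the gates. For given $\xi$ the result is
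$$
\prod_{w,t}y_t^{\xi_{w,t}}\ \prod_{z\in L_n}\prod_\gamma\Bigl(1+\omega_\gamma\prod_{(i,t)\in\gamma}\xi_{z+\e_i,t}\Bigr).
$$
Every $w\in L_{n+1}$ has the form $z+\e_i$. So the gates of the first kind make this vanish unless each $w$ has at most one $t$ with $\xi_{w,t}=1$. By (3), each $w$ then has exactly one, which we call $\sigma(w)$. The gates of the second kind at $z$ contribute $W(\sigma(z+\e_1),\ldots,\sigma(z+\e_D))$. The total is $Z_n(W;\mathbf y)$.

Finally, let $\mathcal K_n$ consist of the contents that satisfy all the equations and are bounded by the content of $\Delta_{r+2}$.
\end{proof}

\subsection{Hardness}

\begin{theorem}\label{colhard}
For every $d\ge3$ there is $M$ such that $\mathbf k\mapsto p_{d,M}(\mathbf k)$ is $\SP$-complete.
\end{theorem}

\begin{proof}
The function is in $\SP$, since one can guess a subset of a cube of side $\sum_ck_c$ and check it.

Take the tile system of Lemma~\ref{tile}. Let $W(t_1,\ldots,t_D)=1$ if $(t_3,t_1)\in R_1$ and $(t_3,t_2)\in R_2$, and let $W=0$ otherwise. The sites $w\in L_{n+1}$ with given $w_4,\ldots,w_D$ form a triangle $T_j$ in the coordinates $(w_1,w_2)$, where $j=w_1+w_2+w_3$. Different triangles do not interact, and exactly one of them has $j=n+1$. Hence
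$$
Z_n(W;\mathbf y)=\tau_{n+1}\prod_{j=0}^n\tau_j^{\,m_j},\qquad m_j=\binom{n+1-j+D-4}{D-4}.
$$
By Theorem~\ref{univ}, polynomially many oracle calls give $Z_n$. The $\tau_j$ are nonzero and $\tau_0=\sum_ty_t$. So we obtain $\tau_1,\tau_2,\ldots$ in turn by division.
\end{proof}

\begin{remark}
For the Ising model with freely chosen couplings, the passage from two to three dimensions is known to produce hardness \cite{bar,ist}. Spin models that simulate all others were studied in \cite{dc}. Theorems~\ref{univ} and \ref{colhard} are in the same spirit, but the interaction here is only the order of $\N^D$.
\end{remark}

\section{Shapes with few corners}

\begin{theorem}\label{shape}
There is $C$ such that the following problem is $\SP$-complete: given the top corners of a partition $\rho\subset\N^7$ with $\crn(\rho)\le C$, compute $|J(\rho)|$.
\end{theorem}

Padding with zero coordinates gives the same result for all $d\ge6$. In the proof, three of the seven coordinates carry a tiling, and the other four carry a fixed graph. In this section $L_k$ and $\Delta_k$ denote subsets of $\N^3$. We call a quantity \emph{accessible} if it can be computed in polynomial time with an oracle for the problem above, for some fixed $C$.

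\subsection{Networks}
Let $X=\{0,\ldots,b\}^3$. Let $\zeta$ be the matrix on $J(X)$ with $\zeta(I,I')=1$ if $I\subseteq I'$, and $0$ otherwise. We need three standard facts \cite[Ch.~3]{ec1}.
\begin{itemize}
\item For $p\in\Z$, the entries of $\zeta^p=\sum_{s\le|X|}\binom ps(\zeta-1)^s$ are polynomials in $p$ of degree at most $|X|$.
\item If $I\subseteq I'$ and $I'\setminus I$ is an antichain, then $\zeta^p(I,I')=p^{|I'\setminus I|}$.
\item For all other pairs, $\zeta^{-1}(I,I')=0$.
\end{itemize}

\begin{definition}
A \emph{network} is a finite directed graph $\cG$ with an integer function $h$ on its vertices. The \emph{exponent} of an edge $u\to v$ is $h(v)-h(u)$. Put
$$
Z(\cG,h):=\sum_{(I_v)}\ \prod_{u\to v}\zeta^{\,h(v)-h(u)}(I_u,I_v),
$$
where each $I_v$ runs over $J(X)$.
\end{definition}

\begin{lemma}\label{net}
For fixed $\cG$, the number $Z(\cG,h)$ is accessible as a function of $b$ and $h$.
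\end{lemma}

\begin{proof}
\emph{Drawing the network.} Split each vertex $v$ into $v^-$ and $v^+$, both with the value $h(v)$. Add an edge $v^-\to v^+$, and replace each edge $u\to v$ by $u^-\to v^+$. Since $\zeta^0$ is the identity, $Z$ does not change.

Apply Lemma~\ref{draw} with $D=4$, with the $v^-$ in $V_\cA$, the $v^+$ in $V_\cB$, and all edges of type $1$. Let
$$
\Gamma=\bigcup_vK_{v^-}\ \cup\ \bigcup_v(K_{v^+}+N\e_1)\ \subset\Z^4 .
$$
This set depends only on $\cG$ and lies in two consecutive levels. Its cover relations are the edges inside the connected pieces, together with one cover in direction $\e_1$ for each edge of the split network. Extend $h$ to $\Gamma$ by making it constant on each piece.

\emph{Stretching it.} Let $k>2\max|h|$ and put $\phi(x)=kx+h(x)\e_1$. Then $\phi(x)\le\phi(x')$ implies $x\le x'$. For each cover $x<y$ in $\Gamma$, the order interval $[\phi(x),\phi(y)]$ of $\Z^4$ is an axis-parallel segment of length $k+h(y)-h(x)\ge1$. Let $B_k$ be the union of these segments.

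Suppose that $a\le a'$, where $a\in[\phi(x),\phi(y)]$ and $a'\in[\phi(x'),\phi(y')]$. Then $x\le y'$. So $x<y'$ is a cover of $\Gamma$, and both points lie on the segment $[\phi(x),\phi(y')]$. Thus $B_k$ is order-convex in $\Z^4$, and comparable points of $B_k$ share a segment. Taking $a=a'$ shows that distinct segments meet only in a common endpoint, because segments with a common endpoint have different directions.

Therefore the number of order-preserving maps $B_k\to J(X)$ is
$$
\sum_{(I_x)_{x\in\Gamma}}\ \prod_{x<y}\zeta^{\,k+h(y)-h(x)}(I_x,I_y).
$$
This is a polynomial in $k$ of degree $O(|X|)$. At $k=0$ the factors inside the pieces force $I_x$ to be constant on each piece, so its value there is $Z(\cG,h)$. By interpolation, it suffices to count these maps for $k>2\max|h|$.

\emph{Reduction to shapes.} The maps correspond to the ideals of $(-B_k)\times X$. Translate this set to an order-convex set $Y\subset\N^7$, and let $\rho$ be the ideal that $Y$ generates. By convexity $\rho\setminus Y$ is an ideal, and the ideals of $Y$ correspond to the ideals $I$ with $\rho\setminus Y\subseteq I\subseteq\rho$. Inclusion--exclusion gives
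$$
|J(Y)|=\sum_S(-1)^{|S|}\,\Bigl|J\Bigl(\rho\setminus\bigcup_{x\in S}(x+\N^7)\Bigr)\Bigr|,
$$
where $S$ runs over the sets of top corners of $\rho\setminus Y$.

The set $Y$ is a union of boundedly many products of intervals. So each ideal above is a union of cells of a grid with boundedly many cuts in every direction. Each of its top corners is the top of a cell. Hence the number of terms, and the number of top corners in each term, are bounded in terms of $\cG$ alone.
\end{proof}

\begin{remark}
Stretching edges and interpolating in their length is a standard device in counting complexity; see \cite{val,dg}. Here it gives access to negative powers of $\zeta$. These produce the flat surfaces $\Delta_j$, although all the shapes have boundedly many corners.
\end{remark}

\subsection{Pinning ideals to two levels}
Call $\cG$ \emph{graded} if there is $h$ for which every exponent is $1$.

\begin{lemma}\label{pin}
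Fix a graded $\cG$. Given numbers $j(v)\ge0$, consider the families $(I_v)$ of ideals of $\N^3$ such that
$$
\Delta_{j(v)}\subseteq I_v\subseteq\Delta_{j(v)+2}\ \text{ for all } v,\qquad I_u\subseteq I_v\ \text{ for all edges } u\to v.
$$
The number of such families with prescribed values of all the sizes $|I_v\cap L_{j(v)}|$ and $|I_v\cap L_{j(v)+1}|$ is accessible.
\end{lemma}

\begin{proof}
Take $b=\max_vj(v)+2$. We attach trees to the vertices of $\cG$. On the edges of an attached tree the exponents can be chosen freely, because $h$ can always be extended to match them.

First we pin a vertex $u$ to $\Delta_j$, where $0\le j\le b$. Attach to $u$ an incoming leaf with exponent $-j-1$, and an outgoing leaf with exponent $j-3b-2$. Summing over the two leaves gives the factor
$$
\zeta^{-j}(\varnothing,I_u)\,\zeta^{\,j-3b-1}(I_u,X).
$$
This is $(-1)^{|X|}$ times the number of ways to build $X$ from $\varnothing$ by adding $3b+1$ antichains, reaching $I_u$ after $j$ of them. Every point of $X$ lies on a chain with $3b+1$ elements, so the only way to build $X$ is level by level. The factor is therefore $(-1)^{|X|}$ if $I_u=\Delta_j$, and $0$ otherwise. Below, each symbol $\Delta_j$ in a diagram stands for a new vertex pinned in this way, and we drop the known signs.

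Now let $v$ be a vertex of $\cG$, let $j=j(v)$, and let $y,y'\ge2$ be integers. Attach a new vertex $u$ with the edges
$$
\Delta_j\xrightarrow{\,y-1\,}u,\qquad u\xrightarrow{\,1\,}\Delta_{j+1},\qquad u\xrightarrow{\,1\,}v.
$$
The sum over $I_u$ vanishes unless $\Delta_j\subseteq I_v$. In that case it equals
$$
\sum_{S\subseteq I_v\cap L_j}(y-1)^{|S|}=y^{|I_v\cap L_j|}.
$$
Attach another new vertex $u'$ with the edges
$$
v\xrightarrow{\,1\,}u',\qquad\Delta_{j+1}\xrightarrow{\,1\,}u',\qquad u'\xrightarrow{\,y'-1\,}\Delta_{j+2}.
$$
The sum over $I_{u'}$ vanishes unless $I_v\subseteq\Delta_{j+2}$, and then it equals $(y')^{|L_{j+1}\setminus I_v|}$.

Do this at every $v$, with separate variables $y,y'$. The enlarged graph is fixed, so Lemma~\ref{net} and interpolation finish the proof.
\end{proof}

\subsection{Labellings of a triangle}
Let $\Lambda$ be a finite set, let $n\ge1$, and let $\sigma:L_n\to\Lambda$. For $z\in L_{n-1}$, let $U(z)$ be the set of labels on the three upper covers of $z$. For $x\in L_{n+1}$, let $V(x)$ be the set of labels on the lower covers of $x$, of which there are at most three.

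\begin{lemma}\label{lab}
Fix $\Lambda$. The number of labellings $\sigma$ with prescribed values of
$$
|\sigma^{-1}(t)|,\qquad\#\{z:U(z)=F\},\qquad\#\{x:V(x)=F\}\qquad(t\in\Lambda,\ F\subseteq\Lambda)
$$
is accessible.
\end{lemma}

\begin{proof}
Let $\cG$ have a vertex $*$, a vertex $t$ for each $t\in\Lambda$, and three vertices $F^-,F,F^+$ for each $F\subseteq\Lambda$. Its edges are
$$
t\to*,\qquad t\to F\ \ (t\in F),\qquad F^-\to F\to F^+.
$$
It is graded, with $t$ and $F^-$ at height $0$, with $*$ and $F$ at height $1$, and with $F^+$ at height $2$. Put $j(F^-)=n-1$, and $j(v)=n$ for all other $v$. Write $S_v=I_v\cap L_n$.

Fix numbers $k_t$ with sum $|L_n|$. In Lemma~\ref{pin}, require that $I_v\cap L_{n+1}=\varnothing$ for $v=*,t,F$, and that
$$
|S_t|=k_t,\qquad|S_{F^-}|=|S_F|=|S_{F^+}|=\sum_{t\in F}k_t.
$$
Sum over the remaining sizes with the weight
$$
(-1)^{|L_n\setminus S_*|}\prod_F(\alpha_F-1)^{|I_{F^+}\cap L_{n+1}|}\,(\beta_F-1)^{|L_{n-1}\setminus I_{F^-}|},
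$$
where $\alpha_F,\beta_F$ are variables. The resulting polynomial is accessible.

The sum over $S_*\supseteq\bigcup_tS_t$ is $1$ if the $S_t$ cover $L_n$, and $0$ otherwise. If they cover $L_n$, then by their sizes they partition it, and so they define a labelling $\sigma$. The inclusions and the sizes then force $S_{F^-}=S_F=S_{F^+}=\sigma^{-1}(F)$.

What remains free is the following. The set $I_{F^+}\cap L_{n+1}$ is an arbitrary subset of $\{x:V(x)\subseteq F\}$. The set $L_{n-1}\setminus I_{F^-}$ is an arbitrary subset of $\{z:U(z)\cap F=\varnothing\}$. So the polynomial equals
$$
\sum_{\sigma:\,|\sigma^{-1}(t)|=k_t}\ \prod_F\alpha_F^{\#\{x:\,V(x)\subseteq F\}}\,\beta_F^{\#\{z:\,U(z)\cap F=\varnothing\}}.
$$
By M\"obius inversion over subsets of $\Lambda$, these exponents and the statistics in the lemma determine each other.
\end{proof}

The statistics of Lemma~\ref{lab} do not distinguish the three directions. We recover the directions by adding markers to the labels.

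\begin{proof}[Proof of Theorem~\ref{shape}]
The problem is in $\SP$, since one can guess a subset of $\rho$.

Take the tile system of Lemma~\ref{tile}, and let $\Lambda=\Sigma\times(\Z/3\Z)^3$. Call the second component of a label its \emph{marker}. An \emph{up-triple} is a set of markers $\{g+\e_1,g+\e_2,g+\e_3\}$, and a \emph{down-triple} is a set $\{g-\e_1,g-\e_2,g-\e_3\}$. For $i\ne j$, the vector $\e_i-\e_j$ modulo $3$ determines $(i,j)$. So two distinct markers lie in at most one up-triple and at most one down-triple.

Call a labelling $\sigma:L_n\to\Lambda$ \emph{good} if it satisfies two conditions:
\begin{itemize}
\item every $U(z)$ has the form $\{(t_i,g+\e_i):i=1,2,3\}$, with $(t_3,t_1)\in R_1$ and $(t_3,t_2)\in R_2$;
\item whenever $V(x)$ has three elements, their markers form a down-triple.
\end{itemize}
By Lemma~\ref{lab}, the generating polynomial of good labellings, with weight $y_t$ for each label $(t,g)$, is accessible. We claim that it equals $162\,\tau_n(\mathbf y)$.

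The triangle $L_n$ is cut into small up-triangles $\{z+\e_i\}_i$ and small down-triangles $\{x-\e_i\}_i$, where $x$ has positive coordinates. Let $\sigma$ be good. Each side of a down-triangle is also a side of an up-triangle. So the three markers of a down-triangle are distinct, and they form a down-triple.

On any one up-triangle the marker of $w$ is $g_0+\theta(w)$, for a unique $g_0\in(\Z/3\Z)^3$ and a unique coordinate permutation $\theta$. The map $w\mapsto g_0+\theta(w)$ sends up-triangles to up-triples and down-triangles to down-triples. Two markers of a small triangle determine the third, so this formula passes across shared sides and holds on all of $L_n$.

Thus there are exactly $27\cdot6=162$ marker patterns. For each of them, goodness says precisely that the first components form a tiling of $T_n$ in the first two coordinates of $\theta(w)$. This proves the claim, and Lemma~\ref{tile} completes the proof.
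\end{proof}

\section{Grothendieck polynomials and last passage percolation}

Let $C$ be as in Theorem~\ref{shape}, and let $\crn(\rho)\le C$. Each coordinate of a minimal element of $\N^7\setminus\rho$ is either $0$ or one more than the same coordinate of a top corner. So there are at most $C':=(C+1)^7$ minimal elements $(\mathbf i_j,h_j)$, and
\begin{equation}\label{ineq}
\pi\subseteq\rho\quad\Longleftrightarrow\quad\pi_{\mathbf i_j}\le h_j\ \text{ for all } j.
\end{equation}

\subsection{Grothendieck polynomials and boxed partitions}
The polynomial $g_\rho(x_1,\ldots,x_m)$ of \cite[Sec.~6]{ay} is a sum of monomials, one for each partition of one dimension higher that has first slice $\rho$ and at most $m$ slices. In particular, $g_\rho(1,1)=|J(\rho)|$.

\begin{corollary}\label{groth}
Each of the following is $\SP$-hard to compute:
\begin{itemize}
\item[(i)] $g_\rho(1,1)$, for $6$-dimensional partitions $\rho$ with $\crn(\rho)\le C$;
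\item[(ii)] the number of $6$-dimensional partitions of $n$ with at most $C'$ prescribed entries;
\item[(iii)] $\mathrm{Prob}(\pi_{\mathbf i_j}\le h_j\text{ for } j\le C')$, for $\pi$ uniform among the partitions in $\{0,\ldots,n-1\}^7$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is Theorem~\ref{shape}. By \eqref{ineq}, the number $|J(\rho)|$ is a sum of polynomially many of the numbers in (ii). For (iii), choose a cube containing $\rho$. Then $|J(\rho)|$ is the probability of \eqref{ineq} divided by the probability that $\pi_{\mathbf 0}\le0$.
\end{proof}

\subsection{Last passage percolation in $\Z^6$}
Give the points of $\Z^6$ independent weights, equal to $k\in\N$ with probability $(1-q)q^k$. Let $G(\mathbf v)$ be the largest weight of a directed path from $\mathbf 1$ to $\mathbf v$.

\begin{corollary}\label{lpp}
It is $\SP$-hard to compute $\mathrm{Prob}(G(\mathbf v_j)\le h_j\text{ for } j\le C')$ from the $\mathbf v_j$, the $h_j$, and an integer $m\ge2$, where $q=1/m$.
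\end{corollary}

\begin{proof}
Let $\rho\subseteq\{0,\ldots,n-1\}^7$. Put $\pi_{\mathbf i}=G(n\mathbf 1-\mathbf i)$ for $\mathbf i\in\{0,\ldots,n-1\}^6$, and $\pi_{\mathbf i}=0$ elsewhere. By \cite[Secs.~3, 4]{ay}, this is a bijection from weight arrays on the cube to partitions supported on it. The sum of the weights is the number $\mathrm{cor}(\pi)\le|\pi|$ of corners of $\pi$. Hence
$$
\mathrm{Prob}(\pi\subseteq\rho)=(1-q)^{n^6}\sum_{\pi\in J(\rho)}q^{\mathrm{cor}(\pi)}.
$$
By \eqref{ineq}, the left side is a probability of the stated form. The sum on the right is a polynomial of degree at most $|\rho|$. We interpolate it from its values at $q=1/m$ and evaluate it at $q=1$.
\end{proof}

\begin{remark}
In $\Z^2$, joint distributions of geometric last passage times do have determinantal formulas; see \cite{jr}.
\end{remark}

\section{Concluding remarks and open questions}\label{final}

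\subsection{The unrefined problem}
Our proofs use the colours or the extra corners to select a fixed graph, and $p_d(n)$ offers neither. Is $p_d(n)$, or the number of partitions in a single box, $\SP$-complete for some fixed $d$? Unless every $\SP$ function is computable in polynomial time, a formula for these numbers cannot extend to the refinements in Theorems~\ref{A} and \ref{B}, as the determinants for plane partitions do.

\subsection{Smaller parameters}
The constants $M$ and $C$ are large, and we have not tried to reduce them. Does Theorem~\ref{shape} hold for $d=3,4,5$? For solid partitions, Lemma~\ref{two} shows that counting by rank modulo $4$ already contains the hard-core model on the diamond lattice. Is this four-colour problem hard?

\subsection{One family of variables}
For $d=2$, weights that depend only on $i-j$ give product formulas \cite{you}, and rectangular dual Grothendieck polynomials are specializations of Schur polynomials \cite[Sec.~6]{ay}. Are the corresponding one-index generating functions for solid partitions hard to evaluate?

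\end{document}
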